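# An equal-area law and the forced break of the NHIMs in a binary system of dwarf galaxies

Claude

*Autonomous unpublished manuscript*

## Abstract

We follow the normally hyperbolic invariant manifolds (NHIMs) of the collinear Lagrange points of two rotating dwarf galaxies, for arbitrary masses and core size. We prove an equal-area law which ties the tilted loop orbits to the period curves of the horizontal and vertical Lyapunov orbits. The law needs no small parameter, and it explains a connection found numerically by Jung and Gonzalez Montoya. We also prove that each NHIM breaks at a finite Jacobi constant. This value is at most zero for the highest saddle, and for all three saddles in the case of point masses. Finally, we show that the horizontal heteroclinic tangle does not determine where an NHIM breaks.

## 1 Introduction

In a Hamiltonian system with three degrees of freedom, transport over an index-1 saddle is organised by an invariant three-sphere. Slightly above the saddle energy this sphere is an NHIM, and the persistence theorem [3, 4] continues it as long as the normal rates dominate the tangential ones. That theorem does not say which bifurcations can occur inside the sphere, or whether the continuation must end.

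The best studied case is the restricted three-body problem. There are computer-assisted proofs for a piece of the centre manifold [5] and for the bifurcation of halo orbits in certain mass ranges [6]. Truncated resonant normal forms describe the bifurcation sequence [7–10]. It includes a bridge of unstable orbits from the horizontal to the vertical Lyapunov family. The bridge lies far above the saddle energy, where the first-order normal form predicts the thresholds poorly [9].

Jung and Gonzalez Montoya [1], continuing [2], studied a pair of unequal dwarf galaxies numerically for one set of parameters. They found that all three NHIMs break, two of them at nearly the same Jacobi constant, and they related this coordination to heteroclinic connections. They also noticed, in several models, that unstable tilted loop orbits appear only when the periods of the two Lyapunov orbits cross. They left the explanation open [1, section 3.5].

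In the present article we prove three results for arbitrary masses.

1. The tilted loop orbits are governed by the signed area $\Delta$ between the two period curves. Where $\Delta=0$, there are at least four of them. If the orbits of one symmetry type appear in a pitchfork and later all disappear, without that pitchfork being undone, then $\Delta$ vanishes during their lifetime. The periods must therefore have crossed (Theorem 1).
2. Every NHIM breaks at a finite Jacobi constant, for a topological reason (Theorem 2).
3. One NHIM can be made to break arbitrarily early without any change of the horizontal dynamics (Theorem 3).

Several of our tools are classical. Symmetry lines go back to Birkhoff [11], and areas are expressed as action differences in [12]. Franks [13] obtains fixed points from vanishing mean rotation. Moreno and van Koert [14] use the vertical oscillation to build global sections. The closest existence results are the Poincaré–Birkhoff theorem for Hopf links [15] and the reversible annulus theorems of [16, 17]. They concern a single flow or map. Our contribution is to derive the required geometry from normal hyperbolicity and to turn it into an exact constraint on the period curves.

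Section 2 introduces the model, and section 3 proves the equal-area law. Section 4 treats the break of the NHIMs, section 5 treats coordination, and section 6 gives conclusions. The appendix proves a geometric lemma.

## 2 The model

We use the model of [1] and write $E$ for the Jacobi constant. With $q=(x,y,z)$, the Hamiltonian is

$$H=\tfrac12|p|^2+V(q)-\Omega L_z,\qquad L_z=xp_y-yp_x,\tag{1}$$

$$V=-\sum_{k=1}^2\frac{Gm_k}{r_k},\qquad r_k^2=(x-x_k)^2+y^2+z^2+c^2.\tag{2}$$

The masses are positive, the centre of mass is the origin, and $\Omega>0$ is the Kepler frequency. We allow every core size $c\ge0$. For $c=0$ the two centres are removed, and we obtain the circular restricted problem. The velocity is $\dot q=(p_x+\Omega y,\,p_y-\Omega x,\,p_z)$, and

$$H=\tfrac12|\dot q|^2+V_{\rm eff},\qquad V_{\rm eff}=V-\tfrac12\Omega^2(x^2+y^2).$$

We write $\lambda=p\cdot dq$ and $\omega=d\lambda$. The Hamiltonian vector field is $X$, and its flow is $\Phi_t$.

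We call a smooth potential *admissible* if it is even in $y$ and in $z$, and if

$$\ddot z=-K(q)z\qquad\text{with }K>0.\tag{3}$$

The potential (2) is admissible, with $K=\sum Gm_k/r_k^3$. The proofs in section 3 apply to every admissible potential and every real $\Omega$.

The reflection $\sigma:(z,p_z)\mapsto(-z,-p_z)$ commutes with the flow. The involutions

$$R_0:(y,z,p_x)\mapsto(-y,-z,-p_x),\qquad R_1=\sigma R_0$$

reverse time and change the sign of $\lambda$. Their fixed sets are

$$\operatorname{Fix}R_0=\{y=z=p_x=0\},\qquad \operatorname{Fix}R_1=\{y=p_x=p_z=0\}.$$

The form $\lambda$ vanishes on both sets.

Let $L$ be a saddle on the $x$ axis with $\partial_x^2V_{\rm eff}<0<\partial_y^2V_{\rm eff}$, and put $E_0=V_{\rm eff}(L)$. For the binary, the horizontal and vertical frequencies at $L$ satisfy

$$\omega_v<\omega_h<2\omega_v.\tag{4}$$

To see this, put $B=3\sum Gm_k(x-x_k)^2/r_k^5\le3K$ at $L$. The saddle condition reads $\Omega^2<K<B+\Omega^2$. We have $\omega_v^2=K$, while $\omega_h^2$ is the only positive root of

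$$\chi(u)=(u-K+B+\Omega^2)(u-K+\Omega^2)-4\Omega^2u.$$

Now $\chi(K)\le\Omega^2(\Omega^2-K)<0$ and $\chi(4K)>12K(K-\Omega^2)>0$, which gives (4).

By the *NHIM of $L$* we mean a family $\mathcal M_E$ of compact invariant $C^1$ three-manifolds with the following properties.

- Each $\mathcal M_E$ consists of regular points of $H^{-1}(E)$ and is normally hyperbolic in that level.
- The family is continuous in $E$ in the $C^1$ topology.
- For $E$ close to $E_0$, it consists of the spheres in the centre manifold of $L$.

A compact NHIM persists under $C^1$-small perturbations as a locally unique, $C^1$-close NHIM [3, 4]. Hence there is a unique maximal family, defined on an interval $(E_0,E_{\max})$. We say that the NHIM *breaks* at $E_{\max}$.

## 3 Exact results for the bifurcation scenario of the NHIMs

### 3.1 The Lyapunov orbits and the internal Poincaré maps

The following lemma is proved in the appendix.

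**Lemma 1.** For $E_0<E<E_{\max}$, the manifold $\mathcal M_E$ is a three-sphere invariant under $\sigma$, $R_0$ and $R_1$.

(a) Its intersection with $\{z=p_z=0\}$ is one periodic orbit $lh$, of period $T_h=2\tau$, which depends smoothly on $E$. Along $lh$, the $(z,p_z)$ plane is tangent to $\mathcal M_E$, and the stable and unstable directions are horizontal.

(b) The sets

$$D_0=\mathcal M_E\cap\{z=0,\ p_z\ge0\},\qquad D_1=\mathcal M_E\cap\{p_z=0,\ z\ge0\}$$

are closed $C^1$ discs with boundary $lh$. With a suitable origin of time, each set $\Lambda_j=D_j\cap\operatorname{Fix}R_j$ is a $C^1$ arc from $lh(0)$ to $lh(\tau)$, transverse to the boundary.

(c) If $D_j$ is oriented by its boundary $lh$, then $\omega$ is positive in its interior.

For the binary, (4) and Lyapunov's centre theorem give the vertical Lyapunov orbit $lv$ near $E_0$. It is invariant under all three symmetries and closes after one vertical oscillation. Let $\mathcal I=(E_0,E_1)$, with $E_1\le E_{\max}$, be any interval on which $lv$ continues in $\mathcal M_E$ as a $C^1$ family of such orbits.

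Let $T_h,T_v$ be the two periods, and let $A_h,A_v$ be the two actions $\oint\lambda$. Along a family $u_E$ of periodic orbits,

$$\frac{dA}{dE}=\oint\omega(\partial_Eu_E,X)\,dt=\oint dH(\partial_Eu_E)\,dt=T.$$

Both actions tend to zero at $E_0$. Therefore

$$\Delta(E):=\int_{E_0}^E(T_v-T_h)\,dE'=A_v(E)-A_h(E).\tag{5}$$

Next we define maps for half a vertical oscillation. Along the trajectory of a point $\xi$, let $\zeta_0$ and $\zeta_1$ solve

$$\ddot\zeta+K(q(t))\zeta=0\tag{6}$$

with initial data $(\zeta,\dot\zeta)=(0,1)$ and $(1,0)$, respectively. Let $s_0(\xi)$ be the first positive zero of $\zeta_0$, and $s_1(\xi)$ the first positive zero of $\dot\zeta_1$. Since $K$ has a positive lower bound on $\mathcal M_E$, these zeros exist and are simple. So $s_0$ and $s_1$ are smooth near $\mathcal M_E$. Put

$$f_j(\xi)=\sigma\Phi_{s_j(\xi)}(\xi),\qquad j=0,1.$$

For $\xi\in D_j$, the function $z(t)$ is a nonnegative multiple of $\zeta_j$. Thus $f_j$ maps $D_j$ to itself. The backward flow gives its inverse, so $f_j$ is a $C^1$ diffeomorphism of the closed disc, and $R_jf_jR_j=f_j^{-1}$. In the interior, $f_j^2$ is the Poincaré map.

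Cartan's formula gives $\mathcal L_X\lambda=d(\lambda(X))-dH$. Integrating it along the flow on the level $H=E$, and using $\sigma^*\lambda=\lambda$, we obtain

$$f_j^*\lambda-\lambda=dS_j,\qquad S_j(\xi)=\int_0^{s_j(\xi)}\lambda(X)(\Phi_t\xi)\,dt.\tag{7}$$

In particular, $f_j$ preserves $\omega$.

The orbit $lv$ meets $D_j$ in one point. By symmetry, this point lies on $\Lambda_j$ and is fixed by $f_j$. We identify $D_j$ with the unit disc so that this point is the centre and $\Lambda_j$ is a diameter. We use polar coordinates $(r,\varphi)$, with $\varphi=0$ at $lh(0)$ and $\varphi$ increasing along $lh$.

The map $f_j$ lifts to a homeomorphism $F_j$ of the strip $[0,1]\times\mathbb R$. On $r=0$ it acts through the derivative of $f_j$ at the centre. We choose the lift which advances each point of $r=1$ along $lh$ by the time $s_j$. Define $a_j$ and $b_j$ by

$$F_j(1,0)=(1,\pi+a_j),\qquad F_j(0,0)=(0,\pi+b_j).\tag{8}$$

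These numbers record the pitchforks. The sign of $a_j$ is that of $s_j(lh(0))-\tau$. Hence $a_j=0$ exactly when (6) along $lh$ has a $T_h$-periodic solution with one oscillation, odd for $j=0$ and even for $j=1$. This is the linear condition for $lh$ to split off tilted loop orbits. The equation $b_j=0$ is the corresponding condition at $lv$. For the binary, (4) gives $a_j>0$ near $E_0$.

The coefficient of (6) along $lh$ is even in $t$. Its monodromy matrix $N$ therefore satisfies

$$\operatorname{tr}N-2=4\,\zeta_0(\tau)\,\dot\zeta_1(\tau).\tag{9}$$

So if $lh$ changes its tangential stability at a zero of $a_j$ where only one factor in (9) vanishes, then $a_j$ changes sign.

Let $\mathcal T$ be the translation of the strip by $2\pi$. A *tilted loop orbit* is the trajectory of a point $\xi$ of the open strip with

$$F_j^2\xi=\mathcal T\xi.\tag{10}$$

It closes after one vertical oscillation and winds once around $lv$. This notion does not depend on $j$, because the flow through a quarter oscillation conjugates $F_0$ to $F_1$.

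A solution of (10) cannot lie over a fixed point of $f_j$, since $F_j^2$ would then translate it by an even multiple of $2\pi$. Thus no tilted loop orbit is $\sigma$-invariant, and these orbits come in mirror pairs.

We say that a tilted loop orbit has *type $j$* if it is $R_j$-invariant. Type 0 orbits are usually called axial, and type 1 orbits halo. No orbit has both types, because $R_0R_1=\sigma$.

### 3.2 The equal-area law

**Proposition 1.** Let $E\in\mathcal I$ and $j\in\{0,1\}$. If $\mathcal M_E$ contains no tilted loop orbit of type $j$, then

$$\Delta\neq0,\qquad a_j\Delta\ge0,\qquad b_j\Delta\ge0.$$

*Proof.* We omit the index $j$. Let $\ell_0$ and $\ell_\pi$ be the open segments $0<r<1$ at $\varphi=0$ and $\varphi=\pi$.

*Step 1: the arc $F\ell_0$ does not meet $\ell_\pi$.* The reflection $R$ has lifts $R^0$ and $R^\pi$ which fix these segments pointwise. On $r=1$ they act on the time along $lh$ by $t\mapsto-t$ and $t\mapsto2\tau-t$. Two lifts of the same map agree if they agree on $r=1$. It follows that

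$$R^\pi R^0=\mathcal T,\qquad FR^\pi=R^\pi F^{-1}.$$

If $\xi\in\ell_0$ and $F\xi\in\ell_\pi$, then

$$F^2\xi=FR^\pi F\xi=R^\pi\xi=R^\pi R^0\xi=\mathcal T\xi.$$

This gives a tilted loop orbit through $\operatorname{Fix}R$, contrary to the hypothesis.

Hence $\varphi-\pi$ has a constant sign $\varepsilon=\pm1$ on $F\ell_0$. Passing to the endpoints gives $\varepsilon a\ge0$ and $\varepsilon b\ge0$.

*Step 2: an exact area identity.* Form a closed curve $\Gamma$ in the disc from three pieces. Go from the centre along the image of $F\ell_0$ to $lh(s)$, where $s=s(lh(0))$. Follow $lh$ from time $s$ to time $\tau$. Return to the centre along the image of $\ell_\pi$.

The form $\lambda$ vanishes on $\Lambda$, so the third piece contributes nothing to $\oint_\Gamma\lambda$. For the same reason, (7) shows that the first piece contributes

$$S(lh(0))-S(\text{centre})=\int_0^s\lambda(X)(lh(t))\,dt-\tfrac12A_v.$$

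The second piece contributes $\int_s^\tau\lambda(X)(lh(t))\,dt$. By reversibility, the integral from $0$ to $\tau$ is $A_h/2$. Therefore

$$\oint_\Gamma\lambda=\tfrac12(A_h-A_v)=-\tfrac12\Delta.\tag{11}$$

*Step 3: the sign of the area.* By step 1, the arcs $F\ell_0$ and $\ell_\pi$, closed up along $r=0$ and $r=1$, bound a Jordan domain $U$ in the strip. The lift of $\Gamma$ runs around $U$ with orientation $-\varepsilon$. The winding number of $\Gamma$ about a point of the disc is thus $-\varepsilon$ times the number of lifts of that point in $U$.

Stokes' formula applies to $C^1$ chains, because $\lambda$ is smooth in the ambient space. It gives $\oint_\Gamma\lambda=-\varepsilon\int_U\omega$, where $\omega$ is pulled back to the strip. Hence

$$\Delta=2\varepsilon\int_U\omega.$$

The integral is positive by Lemma 1(c). So $\Delta$ has the sign $\varepsilon$. ∎

We call a periodic orbit *tangentially elliptic* if its tangential multipliers are not real.

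**Proposition 2.** Let $E\in\mathcal I$, and let $lh$ and $lv$ be tangentially elliptic. Suppose that tilted loop orbits exist and that none has the tangential multiplier 1. Then at least one pair of them is tangentially hyperbolic.

*Proof.* Put $P=\mathcal T^{-1}F_0^2$. The displacement $P\xi-\xi$ is a continuous vector field on the closed annulus $[0,1]\times\mathbb R/2\pi\mathbb Z$, tangent to both boundary circles.

A zero on $r=0$ would give a real eigendirection of the Poincaré map at $lv$. A zero on $r=1$ would give a nonzero solution of (6) vanishing at two times $t_0$ and $t_0+T_h$, and hence a real multiplier of $lh$. Both are excluded. The field therefore has winding number zero on each boundary circle.

Its interior zeros are nondegenerate, so they are finite in number, and their indices add up to zero. Each index equals $\operatorname{sign}(2-\operatorname{tr}DP)$, since $\det DP=1$ there. At least one zero exists, so some zero has $\operatorname{tr}DP>2$. Its orbit and the mirror image are hyperbolic. ∎

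**Theorem 1 (equal-area law).** Suppose that $T_h<T_v$ near $E_0$. By (4), this holds at every collinear saddle of the binary.

(a) If $\Delta(E_*)=0$ for some $E_*\in\mathcal I$, then $\mathcal M_{E_*}$ contains a pair of axial orbits and a pair of halo orbits. If both Lyapunov orbits are tangentially elliptic there, then some pair of tilted loop orbits is tangentially hyperbolic or has the multiplier 1.

(b) Let $E_b\le E_d<E'$ lie in $\mathcal I$. Suppose that, up to $E'$, orbits of type $j$ exist only for $E\in[E_b,E_d]$, and that $a_j(E')\ne0$. Then $\Delta(E')<0$ if and only if $a_j(E')<0$. In that case there is an $E_*\in[E_b,E_d]$ with

$$\int_{E_0}^{E_*}T_h\,dE=\int_{E_0}^{E_*}T_v\,dE,\tag{12}$$

and the period curves cross at some $E_\times<E_*$. The same statements hold with $b_j$ in place of $a_j$.

(c) Let $E\in\mathcal I$ and suppose that $T_h\le T_v$ on $(E_0,E]$. If $a_j(E)<0$ or $b_j(E)<0$, then $\mathcal M_E$ contains a pair of type $j$.

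*Proof.* For (a), apply Proposition 1 with $j=0$ and $j=1$, and then Proposition 2.

For (b), Proposition 1 shows that $\Delta$ has no zero in $(E_0,E']$ outside $[E_b,E_d]$. It also shows that $\Delta(E')$ has the sign of $a_j(E')$. Since $\Delta>0$ near $E_0$, a negative value at $E'$ forces a zero $E_*\in[E_b,E_d]$. By (5), this is (12). The continuous function $T_v-T_h$ starts positive and has integral zero over $(E_0,E_*)$, so it changes sign there. The argument for $b_j$ is the same.

For (c), equation (5) gives $\Delta(E)>0$, and Proposition 1 applies. ∎

If $T_h>T_v$ near $E_0$, the theorem holds with the signs reversed.

### 3.3 Consequences for the three NHIMs of the binary

In this subsection we take the numerical findings of [1] as input. We have not verified them independently.

The central NHIM $\mathcal M^1_E$ is born at $E_0\approx-0.06511$ and is reported intact up to $E\approx-0.04035$. Its unstable tilted loop orbits cross the section $z=0$ on the line $y=0$, and we identify them as axial. They leave $lh$ at $E_b\approx-0.045$ and are absorbed by $lv$ at $E_d\approx-0.043$. No other orbits of this type are reported in that range.

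At $E_b$ the orbit $lh$ changes stability, so $a_0$ becomes negative by (9). Theorem 1(b), with $E'$ slightly above $E_d$, shows that the observed crossing of the periods is forced by this sequence of bifurcations. It also makes a prediction. The areas between the period curves before and after the crossing must balance at a Jacobi constant between about $-0.045$ and $-0.043$.

For the outer NHIMs, the periods are reported not to cross. Theorem 1(b) then excludes the scenario of the central NHIM. By Theorem 1(c), the halo orbits cannot all disappear while $a_1<0$ and $E\in\mathcal I$. This agrees with the order of events in [1]. The NHIM $\mathcal M^3_E$ breaks near $-0.0424$, and its tilted orbits vanish near $-0.04232$. For $\mathcal M^2_E$, the two values are about $-0.032$ and $-0.02997$.

### 3.4 Some comments on the order of the events

In [1] the crossing lies between the two pitchforks of $lh$. We can derive this finer ordering within the truncated normal form of [7–9],

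$$H_{\rm nf}=\omega_hI+\omega_vJ+\alpha I^2+\beta J^2+IJ(\gamma+\kappa\cos2\psi).$$

Here $I,J$ are the horizontal and vertical actions, and $\psi$ is the phase difference. Put $\delta=\omega_h-\omega_v>0$, $\gamma_\pm=\gamma\pm\kappa$ and $e=E-E_0$. The two tilted families satisfy

$$\delta+(2\alpha-\gamma_\pm)I+(\gamma_\pm-2\beta)J=0.$$

To leading order in $\delta$, they meet $lh$ and $lv$ at the known thresholds

$$e_h^\pm=\frac{\omega_v\delta}{\gamma_\pm-2\alpha},\qquad e_v^\pm=\frac{\omega_v\delta}{2\beta-\gamma_\pm}.$$

A negative value means that the event does not occur. The Lyapunov orbits have the squared frequencies $\omega_h^2+4\alpha e$ and $\omega_v^2+4\beta e$. To leading order, their periods cross at $e_\times=\omega_v\delta/(2\beta-2\alpha)$. Hence, for both families,

$$\frac1{e_\times}=\frac1{e_h^\pm}+\frac1{e_v^\pm}.\tag{13}$$

Thus a family which joins the two Lyapunov orbits is born after the crossing. A family which leaves $lh$ and never reaches $lv$ is born no later than any crossing. The values in subsection 3.3 give $E_\times\approx-0.055$, between the pitchforks at $-0.0638$ and $-0.045$. This value is only a leading-order estimate, whereas (12) is exact.

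The disappearance of the tilted orbits in Theorem 1(b) is essential. The mere creation of an unstable pair does not force a crossing. To see this, take $\Omega=0$ and the admissible potential

$$V=\tfrac12\left(-x^2+(1+\delta)^2y^2+z^2+y^2z^2\right).$$

The NHIM lies in $x=p_x=0$. The periods $T_h=2\pi/(1+\delta)$ and $T_v=2\pi$ are constant, so they never cross.

Consider $E=8\delta$ and rescale the actions by $\delta$. The first-order averaged Hamiltonian on $I+J=8$ is

$$I+IJ\left(\tfrac12+\tfrac14\cos2\psi\right).$$

It has critical points at $I=6$, $J=2$, $\psi=\pm\pi/2$, with Hessian $\operatorname{diag}(-\tfrac12,12)$ in $(I,\psi)$. By Reeb's averaging theorem [18], a nondegenerate saddle of the averaged Hamiltonian gives a hyperbolic periodic orbit for all small $\delta>0$. This system therefore has an unstable pair of tilted loop orbits and no crossing of the periods.

## 4 The break of the NHIMs

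We return to the potential (2). We say that $lh$ has an *axis cusp* if its velocity vanishes at $lh(0)$ or at $lh(\tau)$. This requires $E\le E^\sharp$, where

$$E^\sharp=\max_xV_{\rm eff}(x,0,0).$$

For $c>0$ we also put

$$C_1=\sup_q\,q\cdot\nabla V,\qquad C_2=\Omega\sup_q\,(1+|q|^2)\,|x\partial_yV-y\partial_xV|.$$

Both constants are finite. For $C_2$ this follows from $x\partial_yV-y\partial_xV=y\sum Gm_kx_k/r_k^3$.

**Theorem 2.** Let $L$ be any collinear saddle of the binary.

(a) If $c>0$, then $E_{\max}\le\max\{2C_1,(2\pi^2C_2^2)^{1/3}\}$.

(b) Suppose that $lh$ has no axis cusp for $E_0<E<E_{\max}$. Then every $\mathcal M_E$ contains a point of zero velocity with $y=0$ and $z>0$, and $E_{\max}\le0$.

(c) The hypothesis of (b) holds if $E_0=E^\sharp$. For $c=0$ it holds at all three saddles.

*Proof.* (a) Let $E$ exceed the stated bound. We first show that $L_z<0$ on every trajectory which is bounded in both directions of time.

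Suppose that $L_z(0)\ge0$, and put $W=q\cdot p$. The equations of motion give

$$\tfrac{d}{dt}|q|^2=2W,\qquad \dot W=|p|^2-q\cdot\nabla V,\qquad |\Omega\dot L_z|\le\frac{C_2}{1+|q|^2}.$$

Follow the trajectory forward if $W(0)\ge0$, and backward otherwise. As long as $\Omega L_z\ge-E/2$, we have

$$|p|^2=2(E+\Omega L_z-V)\ge E.$$

Thus $\dot W\ge E/2$ and $|q|^2\ge Et^2/2$. During this time, $\Omega L_z$ changes by at most

$$\int_0^\infty\frac{C_2\,dt}{1+Et^2/2}=\frac{\pi C_2}{\sqrt{2E}}<\frac E2.$$

So $\Omega L_z$ never reaches $-E/2$, and the trajectory is unbounded. This proves the claim.

If $\mathcal M_E$ existed, we would therefore have $L_z<0$ on it, and hence $(x,y)\ne0$. Since $\mathcal M_E$ is simply connected, the polar angle of $(x,y)$ would lift to a real function $\vartheta$ on $\mathcal M_E$. Along the flow,

$$\dot\vartheta=\frac{L_z}{x^2+y^2}-\Omega<0.$$

This is impossible at a point where $\vartheta$ attains its minimum.

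(b) On $\Lambda_1$ we have $y=\dot x=\dot z=0$. For $E$ near $E_0$, the linear horizontal mode shows that $\dot y$ has opposite signs at the two ends of $\Lambda_1$. The ends depend continuously on $E$, and a zero of $\dot y$ at an end is an axis cusp. So the signs remain opposite for all $E<E_{\max}$.

Consequently $\dot y$ vanishes at an interior point of $\Lambda_1$. At that point $z>0$ and $\dot q=0$. Hence $E=V_{\rm eff}(q)<0$.

(c) If $E_0=E^\sharp$, no axis cusp is possible for $E>E_0$. If $c=0$, the ends of $\Lambda_1$ cannot pass through either centre, so they remain in the same interval of the axis as $L$. On that interval $V_{\rm eff}$ is concave, with maximum $E_0<E$. ∎

For the parameters of [1], the highest saddle is $L_2$. The bound $E_{\max}\le0$ is therefore unconditional for $\mathcal M^2_E$. For the other two NHIMs, it suffices to exclude an axis cusp for $E\le E^\sharp\approx-0.05481$.

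## 5 Heteroclinic connections and coordination

In [1, section 4.2], the horizontal horseshoe is used to interpret why two NHIMs break almost together. The next theorem shows that, among admissible potentials, this horseshoe cannot decide the matter.

**Theorem 3.** Let $L$ be a collinear saddle of the binary, and let $\mathcal U$ be a horizontal disc centred at $L$. For any $E'>E_0$ there are admissible potentials $\widetilde V$, arbitrarily $C^1$-close to $V$, such that:

- $\widetilde V=V$ on the plane $z=0$, near $L$, and outside $\mathcal U\times\mathbb R$;
- the NHIM of $L$ for $\widetilde V$ breaks at a Jacobi constant at most $E'$.

*Proof.* Choose $E''\in(E_0,E')$ close to $E_0$. Then $lh$ projects to a regular simple closed curve in $\mathcal U$ around $L$. By (4), its vertical monodromy $N$ has nonreal eigenvalues, so $N_{12}\ne0$. Choose $k>0$ so large that $|\operatorname{tr}N-kN_{12}|$ exceeds the modulus of the sum of the two normal multipliers.

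Let $w(x,y)\ge0$ be a smooth function, even in $y$ and supported close to the position of $lh(0)$, with $\oint_{lh}w\,dt=k$. Put

$$\widetilde V=V+\frac{w(x,y)}2\,\frac{\eta^2z^2}{\eta^2+z^2}.$$

The new coefficient in (3) is $K+w\eta^4/(\eta^2+z^2)^2>0$. Thus $\widetilde V$ is admissible, and the horizontal subsystem is unchanged. Along $lh$ the new coefficient is $K+w$, independently of $\eta$.

As the support of $w$ shrinks, the new vertical monodromy, based just before that support, tends to

$$N\begin{pmatrix}1&0\\-k&1\end{pmatrix}.$$

The trace of this matrix is $\operatorname{tr}N-kN_{12}$. We can therefore fix $w$ so that the larger vertical multiplier exceeds the larger horizontal one in modulus. With $w$ fixed, $\widetilde V\to V$ in $C^1$ as $\eta\to0$.

Suppose that the new NHIM existed at $E''$. Its horizontal orbit would be $lh$, because a hyperbolic family in the unchanged horizontal subsystem continues uniquely. By Lemma 1(a), the vertical multipliers would be tangential and the horizontal ones normal. This contradicts normal hyperbolicity. ∎

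The perturbation leaves every horizontal heteroclinic trajectory unchanged. It also leaves each of the other NHIMs unchanged, as long as its projection avoids the arbitrarily thin column $\mathcal U\times\mathbb R$. The perturbation is not small in $C^2$.

## 6 Conclusions and final remarks

The link between tilted loop orbits and the crossing of the Lyapunov periods comes from the identity (11). The area between the period curves is twice the signed area between a symmetry line and its image. When this area vanishes, the two lines must intersect, and an intersection is a tilted loop orbit. The argument requires neither small amplitudes nor approximate integrability, so it also applies when the NHIM contains large chaotic regions.

The break of the NHIMs, observed in [1] for one set of parameters, occurs for all masses and core sizes. Any explanation of its coordination must use more than the horizontal horseshoe.

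Some questions remain open. We have not proved that the particular sequence of pitchforks found in [1] occurs; Theorem 1 constrains whichever sequence does occur. The position of the crossing between the two pitchforks has been derived only in the normal form. For $c>0$, we have not excluded axis cusps at the two lower saddles. Finally, our upper bounds lie well above the numerical break values, and they say nothing about the transient dynamics after the break.

## 7 Appendix: The geometry of a persistent NHIM

We prove Lemma 1.

*Symmetry and topology.* The images of the family $\mathcal M_E$ under $\sigma$, $R_0$ and $R_1$ are again NHIM families of $L$. By uniqueness, they coincide with $\mathcal M_E$.

On the centre space of $L$ we may use the coordinates $(y,\dot y,z,p_z)$. The three symmetries act on them with the signs

$$\sigma:(+,+,-,-),\qquad R_0:(-,+,-,+),\qquad R_1:(-,+,+,-).$$

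The quadratic part of $H$ is positive definite on this space. For $E$ near $E_0$, projection to the centre space followed by radial projection identifies $\mathcal M_E$ equivariantly with the unit sphere.

Two invariant submanifolds which are $C^1$-close are equivariantly diffeomorphic, by projection in an equivariant tubular neighbourhood. The description therefore extends to all $E<E_{\max}$.

*Proof of (a).* The fixed set of $\sigma$ in $\mathcal M_E$ is a circle. It is invariant under the flow and contains no equilibrium, so it is a periodic orbit $lh$.

Along $lh$, the $(-1)$-eigenspace of $\sigma$ in $T\mathcal M_E$ has dimension two. It is therefore the whole $(z,p_z)$ plane. The stable and unstable lines are $\sigma$-invariant and do not lie in this plane, so they are horizontal. Thus $lh$ is hyperbolic in the horizontal subsystem, and the implicit function theorem makes it smooth in $E$.

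*Proof of (b).* Zero is a regular value of $z$ on $\mathcal M_E$. Away from $lh$ this follows from $\dot z=p_z\ne0$, and along $lh$ it follows from (a). The zero sets thus form a continuous family of closed surfaces. They are two-spheres near $E_0$, and hence for all $E<E_{\max}$.

On such a sphere, $p_z$ vanishes exactly on $lh$ and changes sign across it. So $D_0$ is a disc with boundary $lh$. The same argument, with $\dot p_z=-Kz$, applies to $D_1$.

The fixed set of $R_j$ in $\mathcal M_E$ is a circle which meets $lh$ in two points. These points are the same for both $j$. They are half a period apart, since $R_j$ reverses time. The map $\sigma$ exchanges the two arcs between them, and exactly one of the arcs lies in $D_j$. At its ends, the tangent is reversed by $\sigma$, so it is transverse to $lh$.

*Proof of (c).* The tangent bundle of the energy level along $\mathcal M_E$, divided by $\mathbb RX$, is symplectic of rank four. Normal hyperbolicity gives it a dominated splitting

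$$\mathcal E^s\oplus\mathcal E^c\oplus\mathcal E^u,\qquad \mathcal E^c=T\mathcal M_E/\mathbb RX.$$

We use a standard duality argument; compare [19]. The form $\omega$ identifies the bundle invariantly with its dual. The dual splitting is then another dominated splitting with dimensions $1,2,1$, and its middle term is $(\mathcal E^s\oplus\mathcal E^u)^\omega$.

A dominated splitting with prescribed dimensions is unique [20, Appendix B]. Hence $\mathcal E^c=(\mathcal E^s\oplus\mathcal E^u)^\omega$, and $\omega$ is nondegenerate on $\mathcal E^c$.

The flow is transverse to the interior of $D_j$, so $\omega$ has a constant nonzero sign there. This sign is positive, because

$$\int_{D_j}\omega=A_h=\int_{E_0}^ET_h\,dE'>0.\qquad∎$$
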